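\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\Ac{\mathfrak{A}}
\def\th{\theta}
\def\eps{\varepsilon}
\def\r{\varrho}
\def\s{\sigma}
\def\O{\Omega}
\def\dist{\mathop{\rm dist}\nolimits}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\newenvironment{proof}[1][Proof.]{\trivlist\item[\hskip\labelsep{\bf #1}]\ignorespaces}{\hfill$\square$\endtrivlist}

\begin{document}

\title{Long-time dynamics under strong nonlinear damping:\\ the sharp range of forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
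We consider the equation $u_{tt}+D(u,u_t)+\cA u+F(u)=0$ in a Hilbert space, with a nonlinear damping of order $\th\in[0,1]$ and a potential force. Chueshov and Kolbasin obtained a finite dimensional attractor for $\th>0$ and forces that are Lipschitz from $H_{1+\s}$ into $H_{-\th}$ with $\s<0$, where $H_s$ is the domain of $\cA^{s/2}$. For $0<\th<1$ we reach every $\s<\min\{\th,1-\th\}$, and we show that this bound is optimal. For $\th=0$ and $\th=1$ we treat the borderline value $\s=0$ under conditions on the stationary problem. In all cases we construct an exponential attractor of finite dimension in the energy space itself. For $\th=1$ and smooth data we prove that such an attractor exists if and only if the equilibria form a bounded set, the Palais--Smale condition holds, and the Hessian satisfies a G\aa rding inequality at each equilibrium. Applications include plate models and critical wave equations, possibly with degenerate stiffness.
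\end{abstract}

\section{Introduction}

This paper is about the long-time behavior of the problem
\begin{equation}\label{eq}
u_{tt}+D(u,u_t)+\cA u+F(u)=0,\quad t>0;\qquad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
in a real separable Hilbert space $H$ with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. We fix
\[
\th\in[0,1],\qquad \nu=\min\{\th,1-\th\},
\]
and work under the following hypotheses.

\begin{assumption}\label{A1}{\rm
\begin{enumerate}
\item[{\bf (A)}] $\cA$ is positive and self-adjoint, with compact inverse. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\dots$, its orthonormal eigenvectors are $e_k$, and $P_N$ projects onto the first $N$ of them. We write $H_s$, $s\in\R$, for the associated scale with norms $|u|_s=|\cA^{s/2}u|$, and put $\cH=H_1\times H$.

\item[{\bf (D)}] $D$ maps $H_1\times H_\th$ into $H_{-\th}$, and $D(u,0)=0$. For each $\r$ there are $\gamma_\r,C_\r>0$ such that, whenever $|u^i|_1,|v^i|\le\r$,
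\begin{gather}
(D(u^1,v^1)-D(u^1,v^2),v^1-v^2)\ge\gamma_\r|v^1-v^2|_\th^2,\label{D1}\\
|D(u^1,v^1)-D(u^2,v^2)|_{-\th}\le C_\r\big[|v^1-v^2|_\th+|u^1-u^2|_1(1+|v^1|_\th+|v^2|_\th)\big].\label{D2}
\end{gather}

\item[{\bf (F)}] $F=\Pi'$, where $\Pi\in C^1(H_1)$ is bounded on bounded sets and $\Pi(u)\ge-\eta|u|_1^2-C$ with $\eta<1/2$. Moreover, $F$ maps $H_{1+\s}$ into $H_{-\th}$ and
\begin{equation}\label{F}
|F(u^1)-F(u^2)|_{-\th}\le C_\r|u^1-u^2|_{1+\s}\quad\mbox{for }u^i\in H_{1+\s},\ |u^i|_1\le\r.
\end{equation}
Here $0\le\s<\nu$ if $0<\th<1$, and $\s=0$ if $\th\in\{0,1\}$.
\end{enumerate}}
\end{assumption}

Let $G(u)=\cA u+F(u)$ and $\cN=\{\phi\in H_{1+\s}:G(\phi)=0\}$. We identify $\phi\in\cN$ with $(\phi;0)\in\cH$. The next hypothesis is needed only at the endpoints.

\begin{assumption}[for $\th\in\{0,1\}$]\label{A2}{\rm
\begin{enumerate}
\item[{\bf (L)}] For each $\phi\in\cN$ there is a bounded symmetric operator $F_\phi:H_1\to H_{-\th}$ with the following property. Given $\eps>0$, there are $r,C>0$ such that for $|u^i-\phi|_1\le r$, $v\in H_\th$, $|v|\le r$ and $z=u^1-u^2$,
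\begin{align}
|F(u^1)-F(u^2)-F_\phi z|_{-\th}&\le\eps|z|_1+C|z|,\label{L1}\\
|D(u^1,v)-D(u^2,v)|_{-\th}&\le(\eps+C|v|_\th)|z|_1+C|z|.\label{L2}
\end{align}
\item[{\bf (PS)}] A bounded sequence $u_n$ in $H_1$ with $|G(u_n)|_{-1}\to0$ has a subsequence converging in $H_1$.
\item[{\bf (G)}] For each $\phi\in\cN$ there are $c_0,C_0>0$ with $((\cA+F_\phi)w,w)\ge c_0|w|_1^2-C_0|w|^2$ on $H_1$.
\end{enumerate}}
\end{assumption}

\begin{remark}\label{re}{\rm
(1) If $F\in C^1(H_1;H_{-\th})$, then \eqref{L1} holds with $F_\phi=F'(\phi)$. For $\th=0$, conditions (PS) and (G) are automatic: $F$ is bounded from $H_1$ into $H$, and $|(F_\phi w,w)|\le C|w|_1|w|$.

(2) Chueshov and Kolbasin \cite{CK} assume $\th>0$, inequality \eqref{F} with $|u^1-u^2|_{1-\delta}$ on the right for some $\delta>0$, similar subcritical bounds for $D$, and weak continuity of $v\mapsto D(u,v)$. Their hypotheses imply Assumption~\ref{A1} with $\s=0$. For $\th=1$ they also imply Assumption~\ref{A2} with $F_\phi=0$, by interpolation and the compactness of $H_1\subset H_{1-\delta}$.

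(3) A global attractor contains $\cN$, so $\cN$ has to be bounded. This is used in \cite{CK} but does not follow from the hypotheses listed there: take $\Pi(u)=\cos\big((u,e_1)^3\big)$. We therefore state it explicitly. It holds if $(G(u),u)>0$ for large $|u|_1$.}
\end{remark}

The models we have in mind are plates with frictional, structural or Kelvin--Voigt damping, and strongly damped wave equations. The damping may be nonlinear in the highest derivatives of $u_t$, which weak continuity generally excludes.

The closest earlier result is \cite[Theorem 3.1]{CK}, and we know of no later improvement of it for the general class \eqref{eq}. More is known for particular wave equations. For linear damping, see \cite{PZ,KZ,SZ,Sav}, where the structure of the equation allows critical or supercritical sources. Khanmamedov \cite{Kh} obtained a regular global attractor for the damping $-\Delta u_t+\mu(u)u_t$ with critical growth of $\mu$ and of the source. Chueshov \cite{Chu} obtained finite dimensional attractors for the Kirchhoff wave model with nonlocal damping and positive stiffness. For degenerate stiffness see \cite{MZZ}, and for a degenerate nonlocal damping, which lies outside our class, see \cite{SCN}.

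The exponential attractor in \cite{CK} is a generalized one: its dimension is finite only in a space weaker than $\cH$. This is the usual outcome of the quasi-stability method \cite[Section 7.9]{CL10}, also in recent work such as \cite{KM}. The obstacle is H\"older continuity in time, see \cite{CS}.

We go beyond these results in three ways. First, Theorem~\ref{th:main} gives all conclusions of \cite[Theorem 3.1]{CK} under the hypotheses above, with an exponential attractor of finite dimension in $\cH$. Second, Theorem~\ref{th:iff} shows that (PS) and (G) are necessary for smooth data. Third, Theorem~\ref{th:sharp} shows that the range of $\s$ is optimal.

The framework is the quasi-stability method of Chueshov and Lasiecka \cite{CL08,CL10}, together with short trajectories \cite{MP}. The multiplier $\cA^\nu u$ was used in \cite{SZ} for linear damping with $\th=1/2$. The use of the dissipation integral to place trajectories near equilibria is also known, see \cite{Z,CL10}. Our exponential attractor follows the scheme of \cite{EFNT}, combined with the transitivity idea of \cite{FGMZ}. Lemma~\ref{le:ess} adapts an instability argument of Henry \cite[Section 5.1]{Hen}.

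Section~\ref{s2} deals with well-posedness. The results are stated in Section~\ref{s3}, proved in Section~\ref{s4} and applied in Section~\ref{s5}. Constants $c,C>0$ may change from line to line and may depend on a bound for the initial data.

\section{Preliminaries}\label{s2}

\subsection{Well-posedness}

By a weak solution on $[0,T]$ we mean a function with
\[
u\in L_\infty(0,T;H_1)\cap L_2(0,T;H_{1+\s}),\qquad u_t\in L_\infty(0,T;H)\cap L_2(0,T;H_\th)
\]
that satisfies \eqref{eq} in distributions. For two solutions we always write $z=u^1-u^2$ and $Z=(z;z_t)$. The energy is $\cE(u;v)=\frac12|(u;v)|_\cH^2+\Pi(u)$.

\begin{theorem}\label{th:wp}
Under Assumption~\ref{A1}, problem \eqref{eq} has a unique weak solution on $\R_+$ for each $(u_0;u_1)\in\cH$. The function $y=(u;u_t)$ is continuous in $\cH$, and
\begin{equation}\label{en}
\cE(y(t))+\int_0^t(D(u,u_t),u_t)\,d\tau=\cE(y(0)).
\end{equation}
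For solutions with data in the ball of radius $R$ in $\cH$, and for $0\le s\le t$,
\begin{gather}
|y(t)|_\cH^2+\int_0^\infty|u_t|_\th^2\,d\tau+\int_t^{t+1}\big(|u|_{1+\nu}^2+|u_{tt}|_{-1}^2\big)d\tau\le C_R,\label{bd}\\
|Z(t)|_\cH^2+\int_s^t\big(|z_t|_\th^2+|z|_{1+\nu}^2+|z_{tt}|_{-1}^2\big)d\tau\le C_Re^{c_R(t-s)}|Z(s)|_\cH^2.\label{lip}
\end{gather}
\end{theorem}

We need two lemmas.

\begin{lemma}\label{le:lin}
Let $z\in L_\infty(0,T;H_1)$, $z_t\in L_\infty(0,T;H)\cap L_2(0,T;H_\th)$, and $z_{tt}+\cA z=h\in L_2(0,T;H_{-\th})$. Then $Z\in C([0,T];\cH)$, $z\in L_2(0,T;H_{1+\nu})$, $|(z_t,\cA^\nu z)|\le C|Z|_\cH^2$, and
\begin{equation}\label{mult}
\frac{d}{dt}|Z|_\cH^2=2(h,z_t),\qquad
\frac{d}{dt}(z_t,\cA^\nu z)+\frac12|z|_{1+\nu}^2\le C\big(|z_t|_\th^2+|h|_{-\th}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds for $(P_N-P_M)z$. It shows that $P_NZ$ is a Cauchy sequence in $C([0,T];\cH)$, so the identity passes to the limit. With $z$ replaced by $P_Nz$ we also have
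\[
\frac{d}{dt}(z_t,\cA^\nu z)+|z|_{1+\nu}^2=|z_t|_\nu^2+(h,\cA^\nu z).
\]
The definition of $\nu$ gives $|z_t|_\nu\le C|z_t|_\th$, $|\cA^\nu z|_\th=|z|_{\th+2\nu}\le C|z|_{1+\nu}$ and $|\cA^\nu z|\le C|z|_1$. It remains to apply Young's inequality, integrate, and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{le:dif}
Let $u^1,u^2$ have the regularity assumed in Lemma~\ref{le:lin} and solve $u^i_{tt}+D(w^i,u^i_t)+\cA u^i=f^i$, where $w^i\in C([0,T];H_1)$, $f^i\in L_2(0,T;H_{-\th})$ and $|w^i|_1,|u_t^i|\le\r$. For small $\kappa=\kappa(\r)>0$ the function $V=|Z|_\cH^2+\kappa(z_t,\cA^\nu z)$ is equivalent to $|Z|_\cH^2$, and
\[
V'+c\big(|z_t|_\th^2+|z|_{1+\nu}^2\big)\le C\big[|f^1-f^2|_{-\th}^2+(1+|u_t^2|_\th^2)|w^1-w^2|_1^2\big],
\]
with constants depending only on $\r$.
\end{lemma}

\begin{proof}
We have $z_{tt}+\cA z=g-d$, where
\[
d=D(w^1,u^1_t)-D(w^1,u^2_t),\qquad g=f^1-f^2-D(w^1,u_t^2)+D(w^2,u_t^2).
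\]
By (D), $(d,z_t)\ge\gamma_\r|z_t|_\th^2$ and $|d|_{-\th}\le C_\r|z_t|_\th$. Hence \eqref{mult} gives the claim with $C|g|_{-\th}^2$ on the right. Finally, estimate $g$ by \eqref{D2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp}.]
{\it Step 1: a frozen problem.} Let $\r^2=|(u_0;u_1)|_\cH^2+2$. Take $w\in C([0,T];H_1)$ with $|w|_1\le\r$, and $f$ with $\int_0^T|f|_{-\th}^2\le\gamma_\r$. We solve $u_{tt}+D(w,u_t)+\cA u=f$ with data $(u_0;u_1)$. By \eqref{D1}, the Galerkin approximations satisfy
\[
|(u^N;u^N_t)|_\cH^2+\gamma_\r\int_0^t|u^N_t|_\th^2\,d\tau\le\r^2-1
\]
as long as $|u_t^N|\le\r$, and hence on $[0,T]$. Along a subsequence, $u^N$ converges weakly to some $u$, and $D(w,u_t^N)\rightharpoonup\chi$ in $L_2(0,T;H_{-\th})$. Then $u_{tt}+\chi+\cA u=f$. Comparing the energy identities for $u^N$ and $u$, and using weak lower semicontinuity at $t=T$, we get
\[
\limsup_{N\to\infty}\int_0^T(D(w,u^N_t),u^N_t)\,dt\le\int_0^T(\chi,u_t)\,dt .
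\]
By \eqref{D1} this forces $u^N_t\to u_t$ in $L_2(0,T;H_\th)$, so $\chi=D(w,u_t)$. By Lemma~\ref{le:dif} the solution with $|u_t|\le\r$ is unique. The same lemma with $u^2=0$ gives $\int_0^T|u|_{1+\nu}^2\le K$, where $K$ depends only on $\r$.

{\it Step 2: local existence.} For $T\le1$ put $\|w\|_T^2=\max_{[0,T]}|w|_1^2+\int_0^T|w|_{1+\nu}^2$. Let $X_T$ be the set of $w\in C([0,T];H_1)$ with $|w|_1\le\r$ and $\int_0^T|w|^2_{1+\nu}\le K$. It is complete in this norm. By interpolation, $\int_0^T|w|_{1+\s}^2\le T^\beta\|w\|_T^2$, where $\beta=1-\s/\nu$ if $\s>0$ and $\beta=1$ if $\s=0$. So for small $T$, Step 1 with $f=-F(w)$ defines a map $w\mapsto u$ of $X_T$ into itself. Lemma~\ref{le:dif} yields
\[
\|u^1-u^2\|_T^2+\int_0^T|u_t^1-u_t^2|_\th^2\,dt\le C\Big(T^\beta+\int_0^T|u^2_t|_\th^2\,dt\Big)\|w^1-w^2\|_T^2 .
\]
Taking $w^2=0$ first, we see that $\int_0^T|u_t|_\th^2\to0$ as $T\to0$, uniformly in $w\in X_T$. The same inequality then shows that the map is a contraction for small $T$.

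{\it Step 3: global bounds.} Lemma~\ref{le:lin} applies to any weak solution. By \eqref{F}, $F(P_Nu)\to F(u)$ in $L_2(0,T;H_{-\th})$, so $\frac{d}{dt}\Pi(u)=(F(u),u_t)$. This proves \eqref{en}, and with it the bounds for the first two terms in \eqref{bd}. In all cases
\begin{equation}\label{int}
|w|_{1+\s}^2\le\eps|w|_{1+\nu}^2+C_\eps|w|_1^2\quad\mbox{for every }\eps>0.
\end{equation}
Lemma~\ref{le:dif} with $u^2=0$, \eqref{int} and the equation give the rest of \eqref{bd}. If the maximal existence time were finite, $y(t)$ would have a limit there by \eqref{bd} and Lemma~\ref{le:lin}, and Step 2 would extend the solution. For two solutions, Lemma~\ref{le:dif} and \eqref{int} give
\[
V'+c\big(|z_t|_\th^2+|z|_{1+\nu}^2\big)\le C(1+|u^2_t|_\th^2)V.
\]
Gronwall's lemma, \eqref{bd} and the equation for $z$ now imply \eqref{lip}, and hence uniqueness.
\end{proof}

\subsection{Generation of a dynamical system}

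By Theorem~\ref{th:wp}, the formula $S(t)(u_0;u_1)=(u(t);u_t(t))$ defines a continuous semigroup on $\cH$. By \eqref{en} and \eqref{D1}, $\cE$ is a strict Lyapunov function. It is bounded on bounded sets, and its sublevel sets are bounded and positively invariant.

A {\it global attractor} is a compact set $\Ac$ with $S(t)\Ac=\Ac$ that attracts bounded sets uniformly. A set $K$ is {\it exponentially attracting} if for every bounded $B$ there are $C,\omega>0$ with $\sup_{y\in B}\dist_\cH(S(t)y,K)\le Ce^{-\omega t}$. An {\it exponential attractor} is a compact, positively invariant, exponentially attracting set of finite fractal dimension {\it in $\cH$}. We denote by $\mathbb{M}_+(\cN)$ the union of the full trajectories that approach $\cN$ as $t\to-\infty$. The following criterion is standard, see \cite[Corollary 2.29]{CL08} and \cite{BV}.

\begin{theorem}\label{th:grad}
Let a continuous semigroup have a strict Lyapunov function with the two boundedness properties above, and a bounded set $\cN$ of equilibria. Suppose that every bounded positively invariant set is attracted by a compact set. Then there is a global attractor, it equals $\mathbb{M}_+(\cN)$, and each trajectory approaches $\cN$ as $t\to+\infty$.
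\end{theorem}

\section{Main results}\label{s3}

\begin{theorem}\label{th:main}
Let Assumption~\ref{A1} hold and let $\cN$ be bounded in $H_1$. If $\th\in\{0,1\}$, let Assumption~\ref{A2} hold as well. Then:
\begin{enumerate}
\item[{\bf (1)}] There is a global attractor $\Ac=\mathbb{M}_+(\cN)$, and $\dist_\cH(S(t)y,\cN)\to0$ for each $y\in\cH$.
\item[{\bf (2)}] The fractal dimension of $\Ac$ in $\cH$ is finite.
\item[{\bf (3)}] For the full trajectories in $\Ac$, the triples $(u;u_t;u_{tt})$ form a bounded subset of $L_\infty(\R;H_{2-\th}\times H_1\times H)$.
\item[{\bf (4)}] There is an exponential attractor, of finite fractal dimension in $\cH$.
\item[{\bf (5)}] There is $\eps_0>0$ with the following property. Let $l_1,\dots,l_N$ be continuous linear functionals on $H_1$ such that $|w|\le\eps_0|w|_1$ on their common kernel. If two solutions satisfy $\int_t^{t+1}|l_j(z)|^2d\tau\to0$ as $t\to\infty$ for all $j$, then $|Z(t)|_\cH\to0$.
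\end{enumerate}
\end{theorem}

Thus for $0<\th<1$ an exponential attractor exists exactly when $\cN$ is bounded. The same is true for $\th=0$ under (L). For $\th=1$ there are two further obstructions. We call the problem {\it smooth at} $\phi\in\cN$ if there are $\alpha\in(0,1]$ and a bounded linear operator $D_\phi:H_1\to H_{-1}$ such that
\begin{equation}\label{sm}
\begin{aligned}
|F(u)-F(\phi)-F_\phi(u-\phi)|_{-1}&\le C|u-\phi|_1^{1+\alpha},\\
|D(u,v)-D_\phi v|_{-1}&\le C(|u-\phi|_1+|v|)^\alpha|v|_1
\end{aligned}
\end{equation}
for all $u,v\in H_1$ with $|u-\phi|_1+|v|$ small.

\begin{theorem}\label{th:iff}
Let $\th=1$, and let Assumption~\ref{A1} and {\rm (L)} hold.
\begin{enumerate}
\item[{\bf (1)}] If some compact set attracts all bounded sets, then $\cN$ is bounded and {\rm (PS)} holds.
\item[{\bf (2)}] If some compact set is exponentially attracting, then the inequality in {\rm (G)} holds at each $\phi\in\cN$ at which the problem is smooth.
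\end{enumerate}
Consequently, a problem that is smooth at all equilibria has an exponential attractor if and only if $\cN$ is bounded and {\rm (PS)} and {\rm (G)} hold.
\end{theorem}

\begin{theorem}\label{th:sharp}
For every $\th\in[0,1]$ there are $\cA$ and $F$ with the following properties.
\begin{enumerate}
\item[{\bf (1)}] Conditions {\rm (A)} and {\rm (F)} hold with $\s=\nu$, and $\cN$ is bounded.
\item[{\bf (2)}] For $D(u,v)=\cA^\th v$, the values at $t=0$ of the solutions bounded on $(-\infty,0]$ form a set of infinite fractal dimension in $\cH$.
\end{enumerate}
\end{theorem}

A global attractor has to contain this set. Hence in Theorem~\ref{th:main} the inequality $\s<\nu$ cannot be relaxed for $0<\th<1$, and Assumption~\ref{A2} cannot be dropped at either endpoint. We do not know whether the H\"older condition \eqref{sm} can be removed from Theorem~\ref{th:iff}(2).

\section{Proofs}\label{s4}

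\subsection{Quasi-stability}

\begin{proposition}\label{pr:qs}
Under the hypotheses of Theorem~\ref{th:main}, for each $R$ there are $C,\omega>0$ such that any two solutions with data in the ball of radius $R$ satisfy
\begin{equation}\label{qs}
|Z(t)|_\cH^2\le Ce^{-2\omega t}|Z(0)|_\cH^2+C\int_0^te^{-2\omega(t-\tau)}|z(\tau)|^2d\tau,\qquad t\ge0.
\end{equation}
\end{proposition}

Let $\r$ be a bound in $\cH$ for all these solutions, and let $\cN_\r=\{\phi\in\cN:|\phi|_1\le\r\}$. We first prove two lemmas for $\th\in\{0,1\}$. In that case $\cN_\r$ is compact in $H_1$ by (PS).

\begin{lemma}\label{le:slow}
Let $\th\in\{0,1\}$. Given $T,r>0$, there is $\delta>0$ with the following property. If a solution is bounded by $\r$ on $[0,T]$ and $\int_0^T|u_t|_\th^2\le\delta$, then $\max_{[0,T]}|(u-\phi;u_t)|_\cH\le r$ for some $\phi\in\cN_\r$.
\end{lemma}

\begin{proof}
Take solutions $u^n$, bounded by $\r$, with $\int_0^T|u^n_t|_\th^2\to0$. It suffices to find a subsequence that converges in $C([0,T];\cH)$ to an equilibrium. Note that $\max_{[0,T]}|u^n(t)-u^n(0)|_\th\to0$. Fix $\psi\in C_0^\infty(0,T)$ with $\int\psi=1$. The equation gives
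\begin{equation}\label{avg}
\int_0^T\psi\,G(u^n)\,dt=\int_0^T\big[\psi'u^n_t-\psi D(u^n,u_t^n)\big]dt\to0\quad\mbox{in }H_{-1}.
\end{equation}

Let $\th=1$. Since $G$ is Lipschitz on bounded sets, $G(u^n(0))\to0$. By (PS), a subsequence of $u^n$ converges in $C([0,T];H_1)$ to some $\phi\in\cN_\r$.

Let $\th=0$. A subsequence converges to a constant $\phi$, strongly in $C([0,T];H)$ and weakly in $L_2(0,T;H_1)$. The terms $D$ and $F$ are bounded in $H$. Testing the equation with $u^n-\phi$ therefore gives $\int_0^T(\cA u^n,u^n-\phi)\to0$. So $u^n\to\phi$ in $L_2(0,T;H_1)$, and $\phi\in\cN_\r$ by \eqref{avg}.

In both cases $q_n=|(u^n-\phi;u^n_t)|_\cH^2$ tends to zero in $L_1(0,T)$. By \eqref{mult}, $|q_n'|\le C(1+|u^n_t|_\th)|u^n_t|_\th$, which also tends to zero in $L_1(0,T)$. Hence $q_n\to0$ uniformly.
\end{proof}

\begin{lemma}\label{le:loc}
Let $\th\in\{0,1\}$ and $\phi\in\cN_\r$. There are $r_\phi,C_\phi,\omega_\phi>0$ such that, if both solutions stay within distance $3r_\phi$ of $(\phi;0)$ on $[s,t]$, then
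\[
|Z(t)|_\cH^2\le C_\phi e^{-\omega_\phi(t-s)}|Z(s)|_\cH^2+C_\phi\int_s^t|z|^2d\tau .
\]
\end{lemma}

\begin{proof}
Put $M=\cA+F_\phi$. Then $z_{tt}+Mz=-d-g$, where $d=D(u^1,u^1_t)-D(u^1,u^2_t)$ and
\[
g=\big[D(u^1,u^2_t)-D(u^2,u_t^2)\big]+\big[F(u^1)-F(u^2)-F_\phi z\big].
\]
By the symmetry of $F_\phi$, (D) and (G),
\begin{align*}
\frac{d}{dt}\big[|z_t|^2+(Mz,z)+C_0|z|^2\big]&\le-\gamma_\r|z_t|_\th^2+C\big(|g|_{-\th}^2+|z|^2\big),\\
\frac{d}{dt}(z_t,z)&\le-\frac{c_0}{2}|z|_1^2+C\big(|z_t|_\th^2+|g|_{-\th}^2+|z|^2\big).
\end{align*}
For small $\kappa>0$, the function $V=|z_t|^2+(Mz,z)+C_0|z|^2+\kappa(z_t,z)$ is thus equivalent to $|Z|_\cH^2$ and satisfies $V'+2\omega_\phi V\le C(|g|_{-\th}^2+|z|^2)$. So far the constants depend only on $\phi$ and $\r$. By (L), if $r_\phi$ is small in terms of $\eps$, then
\[
|g|_{-\th}^2\le12\eps^2|z|_1^2+C_\eps\big(|u_t^2|_\th^2|z|_1^2+|z|^2\big).
\]
For small $\eps$ we obtain $V'+\omega_\phi V\le C|u^2_t|_\th^2V+C|z|^2$. Gronwall's lemma and \eqref{bd} finish the proof.
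\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:qs}.]
We find $T,C,n_0$, depending only on $R$, such that
\begin{equation}\label{step}
|Z((n+1)T)|_\cH^2\le\frac12|Z(nT)|_\cH^2+C\int_{nT}^{(n+1)T}|z|^2dt
\end{equation}
for all but at most $n_0$ integers $n\ge0$. On the exceptional intervals, and between the times $nT$, we use \eqref{lip}. Iteration then gives \eqref{qs}, since the exceptional intervals only cost a fixed factor.

{\it Case $0<\th<1$.} We take $T=1$ and $n_0=0$, and integrate over $(n,n+1)$. Since $\nu,\th>0$, interpolation in the scale $H_s$ and in time gives
\begin{gather*}
|Z|_\cH^2\le\eps\big(|z|_{1+\nu}^2+|z_t|_\th^2\big)+C_\eps\big(|z|^2+|z_t|_{-1}^2\big),\\
\int|z_t|_{-1}^2\le\eps'\int|z_{tt}|_{-1}^2+C_{\eps'}\int|z|_{-1}^2 .
\end{gather*}
Choose $\eps'=\eps/C_\eps$ and apply \eqref{lip} twice:
\[
|Z(n+1)|_\cH^2\le C\int|Z|_\cH^2\le C\eps|Z(n)|_\cH^2+C'_\eps\int|z|^2 .
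\]
For small $\eps$ this is \eqref{step}.

{\it Case $\th\in\{0,1\}$.} Cover $\cN_\r$ by finitely many balls with centers $\phi_j\in\cN_\r$ and radii $r_{\phi_j}$. Let $r=\min_j r_{\phi_j}$, and choose $T$ with $C_{\phi_j}e^{-\omega_{\phi_j}T}\le1/2$ for all $j$. By compactness there is $d_0>0$ such that $|\phi^1-\phi^2|\ge d_0$ whenever $\phi^i\in\cN_\r$ and $|\phi^1-\phi^2|_1\ge r$. Let $r'=\min\{r,\lambda_1^{1/2}d_0/4\}$, and take $\delta$ from Lemma~\ref{le:slow} for $T$ and $r'$.

By \eqref{bd}, apart from at most $2C_R/\delta$ values of $n$, both solutions satisfy $\int_{nT}^{(n+1)T}|u_t^i|_\th^2\le\delta$. On such an interval they stay within $r'$ of equilibria $\phi^1$ and $\phi^2$. If $|\phi^1-\phi^2|_1<r$, both stay within $3r_{\phi_j}$ of a single $\phi_j$, and Lemma~\ref{le:loc} gives \eqref{step}. Otherwise $|z|\ge d_0/2$ on the whole interval, and \eqref{step} follows from $|Z|_\cH\le2\r$.
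\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}

{\bf Parts 1 and 2.} Let $B$ be bounded and positively invariant. We claim that for some $a,\omega,C>0$,
\begin{equation}\label{cov}
S(t)B\mbox{ is a union of at most }Ce^{at}\mbox{ sets of diameter at most }Ce^{-\omega t}.
\end{equation}
By \eqref{qs} there is $T$ with $|Z(T)|_\cH\le\frac14|Z(0)|_\cH+C_1\|z\|_{L_2(0,T;H)}$ for data in $B$. Let $E\subset B$ have diameter $d$. By \eqref{lip}, the solutions starting in $E$ lie in a ball of radius $Cd$ in $L_2(0,T;H_1)\cap H^1(0,T;H)$. This space embeds compactly into $L_2(0,T;H)$. So $E$ splits into at most $N$ parts on which $C_1\|z\|_{L_2(0,T;H)}\le d/4$, with $N$ independent of $E$ and $d$. The images of these parts under $S(T)$ have diameter at most $d/2$. Induction proves \eqref{cov}.

By \eqref{cov}, every sequence $S(t_n)y_n$ with $y_n\in B$ and $t_n\to\infty$ is relatively compact. Hence the $\omega$-limit set of $B$ is compact and attracts $B$, and Theorem~\ref{th:grad} gives part 1. Applying \eqref{cov} to $B=\Ac$ gives part 2.

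From now on $B=\{y:\cE(y)\le1+\max_\Ac\cE\}$. This set is bounded, positively invariant and absorbing.

\smallskip\noindent
{\bf Part 3.} Apply \eqref{qs} to the data $y$ and $S(h)y$, and use $|u(\tau+h)-u(\tau)|\le Ch$. For $y$ in a bounded set this gives
\begin{equation}\label{shift}
|S(t+h)y-S(t)y|_\cH\le Ce^{-\omega t}|S(h)y-y|_\cH+Ch .
\end{equation}
On a full trajectory in $\Ac$ we can let the initial time tend to $-\infty$. Thus these trajectories are uniformly Lipschitz in $\cH$, which bounds $u_t$ in $H_1$ and $u_{tt}$ in $H$. For almost all $t$ the equation then gives $|u|_{2-\th}\le C+C|u|_{1+\s}$. Since $1+\nu\le2-\th$, \eqref{int} bounds $|u|_{2-\th}$.

\smallskip\noindent
{\bf Part 4.} We first find a bounded exponentially attracting set $\cK$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{hol}
|S(h)y-y|_\cH\le Ch^\alpha\quad\mbox{for }y\in\cK,\ 0\le h\le1 .
\end{equation}

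For $\th>0$ take $\cK=S(1)B$. Let $y\in B$ and $Z(t)=S(t+h)y-S(t)y$. By \eqref{bd},
\[
|z|\le Ch,\qquad|z_t|_{-1}\le Ch^{1/2},\qquad\int_0^1\big(|z|_{1+\nu}^2+|z_t|_\th^2\big)dt\le C .
\]
If $\th=1$, then also $|z|_1\le Ch^{1/2}$. Interpolation gives $\int_0^1|Z|_\cH^2\le Ch^{2\alpha}$ for some $\alpha>0$. By \eqref{lip}, $|Z(1)|_\cH^2\le C\int_0^1|Z|_\cH^2$, and \eqref{hol} follows.

For $\th=0$, let $U(t)$ be the unitary group of $u_{tt}+\cA u=0$ on $\cH$. Since $D$ and $F$ are bounded in $H$, Duhamel's formula gives $|S(\tau)y-U(\tau)y|_\cH\le C\tau$ on bounded sets. For $y\in B$ and $t\ge0$ put
\[
Y=S(t)y,\qquad h=e^{-\omega t},\qquad\bar Y=\frac1h\int_0^hU(s)Y\,ds,
\]
and let $\cK$ be the bounded set of all such $\bar Y$. By \eqref{shift}, $|U(s)Y-Y|_\cH\le Ch$ for $0\le s\le h$. Hence $|\bar Y-Y|_\cH\le Ce^{-\omega t}$, so $\cK$ is exponentially attracting. Moreover,
\[
|U(\tau)\bar Y-\bar Y|_\cH=\frac1h\Big|\int_0^\tau U(s)\big[U(h)Y-Y\big]ds\Big|_\cH\le C\tau,
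\]
which gives \eqref{hol} with $\alpha=1$.

By \eqref{shift} and \eqref{hol}, the orbits starting in $\cK$ are uniformly $\alpha$-H\"older on $\R_+$. Let $B'\supset B\cup\cK$ be bounded and positively invariant. Fix $a$ and $\omega$ so that \eqref{cov} holds for $B'$ and $\cK$ attracts $B$ with rate $\omega$. For each $n\ge1$ there is then a set $E_n\subset\cK$ of at most $Ce^{an}$ points whose Hausdorff distance from $S(n)B$ is at most $Ce^{-\omega n}$. Define
\[
\Ac_{\exp}=\overline{\bigcup_{n\ge1}\bigcup_{t\ge0}S(t)E_n}.
\]
This set is closed, positively invariant and exponentially attracting.

To estimate its dimension, let $Ce^{\ell t}$ bound the Lipschitz constant of $S(t)$ on $B'$, and put $b=1+\ell/\omega$. Fix $m\ge1$ and distinguish three cases.
\begin{itemize}
\item If $t\ge m$, then $S(t)E_n\subset S(m)B'$.
\item If $t<m$ and $n\ge bm$, then $S(t)E_n$ lies within $Ce^{\ell m-\omega bm}=Ce^{-\omega m}$ of $S(t+n)B\subset S(m)B'$.
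\item The pairs with $t<m$ and $n<bm$ produce at most $Cme^{abm}$ arcs. By H\"older continuity, each arc is covered by $Cme^{\omega m/\alpha}$ sets of diameter $Ce^{-\omega m}$.
\end{itemize}
Together with \eqref{cov}, this covers $\Ac_{\exp}$ by $Cm^2e^{(ab+\omega/\alpha)m}$ sets of diameter $Ce^{-\omega m}$. So $\Ac_{\exp}$ is compact, and its fractal dimension in $\cH$ is at most $ab/\omega+1/\alpha$.

\smallskip\noindent
{\bf Part 5.} Splitting $H_1$ into the common kernel and a finite dimensional complement gives $|w|\le\eps_0|w|_1+C'\max_j|l_j(w)|$. After a time shift both solutions lie in $B$. Then \eqref{qs} yields $\limsup|Z|_\cH^2\le C\eps_0^2\limsup|Z|_\cH^2$, with $C$ depending only on $B$. It suffices to take $C\eps_0^2<1$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:iff}}

{\bf Part 1.} The attracting compact set $K$ contains $\cN$, so $\cN$ is bounded. Let $u_n$ be as in (PS) and put $y_n=(u_n;0)$. The constant function $u_n$ solves \eqref{eq} with right-hand side $G(u_n)$. By Lemma~\ref{le:dif} and Gronwall's lemma, $|S(T)y_n-y_n|_\cH\le C_T|G(u_n)|_{-1}\to0$ for each $T$. Hence
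\[
\limsup_{n\to\infty}\dist(y_n,K)\le\sup_n\dist(S(T)y_n,K),
\]
and the right side tends to zero as $T\to\infty$. So $y_n$ has a convergent subsequence.

\smallskip\noindent
{\bf Part 2.} Let $L$ be a bounded operator on a Hilbert space. Its distance $\|L\|_e$ from the compact operators equals the supremum of $\limsup|L\xi_j|$ over weakly null sequences in the unit ball. Put $r_e(L)=\lim\|L^n\|_e^{1/n}=\inf\|L^n\|_e^{1/n}$. In the region $|\lambda|>r_e(L)$ the spectrum of $L$ consists of isolated eigenvalues of finite algebraic multiplicity \cite{Nu}.

\begin{lemma}\label{le:ess}
Let $\Phi$ be a continuous map of a real Hilbert space $X$ into itself. Suppose that $|\Phi(x)-Lx|\le C|x|^{1+\alpha}$ near $0$, where $L$ is bounded and linear and $0<\alpha\le1$. Suppose also that $\sup_{|x|\le1}\dist(\Phi^n(x),K)\le Cq^n$ for a compact set $K$ and some $q\in(0,1)$. Then $r_e(L)<1$.
\end{lemma}

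\begin{proof}
Assume that $r_e=r_e(L)\ge1$. Choose $b>r_e$ so that $r_e/b>q^{\alpha/2}$ and the circle $|\lambda|=b$ is free of spectrum. Let $P$ be the finite rank spectral projection for $|\lambda|>b$, and let $Q=I-P$. Then $\|L^kQ\|\le C_1b^k$ and $\|L^{-k}P\|\le C_1b^{-k}$ for $k\ge0$.

For large $n$ put $\eps=q^{n/2}$ and $\delta=\eps b^{-n}/(2C_1)$. Let $N(x)=(\Phi-L)(\pi x)$, where $\pi$ is the radial retraction onto the ball of radius $\eps$. Then $N$ is continuous and bounded, and $|N(x)|\le C\eps^\alpha|x|$. Given $|\xi|\le1$ and $p\in PX$, define
\[
x_0=p+\delta Q\xi,\qquad x_{k+1}=Lx_k+N(x_k).
\]
The map $p\mapsto Px_n$ is a bounded continuous perturbation of the isomorphism $L^n$ of $PX$. By Brouwer's theorem it vanishes at some $p$. For this $p$ and $0\le k\le n$,
\[
x_k=\delta L^kQ\xi+\sum_{0\le i<k}L^{k-1-i}QN(x_i)-\sum_{k\le i<n}L^{k-1-i}PN(x_i).
\]
So $\mu=\max_kb^{-k}|x_k|$ satisfies $\mu\le C_1\delta+Cn\eps^\alpha\mu$. For large $n$ this gives $\mu\le2C_1\delta$, and hence $|x_k|\le\eps$ for all $k\le n$. Therefore $x_n=\Phi^n(x_0)$ and $|x_n-\delta L^nQ\xi|\le Cn\eps^{1+\alpha}$. Since $q^n=\eps^2$, we obtain
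\[
\dist(\delta L^nQ\xi,K)\le Cn\eps^{1+\alpha}\quad\mbox{for all }|\xi|\le1 .
\]
For a weakly null sequence $\zeta_j$, compactness of $K$ gives $\limsup|\zeta_j|\le\limsup\dist(\zeta_j,K)$. As $P$ has finite rank, it follows that $\delta r_e^n\le\delta\|L^n\|_e\le Cn\eps^{1+\alpha}$. In other words, $(r_e/b)^n\le Cnq^{\alpha n/2}$ for all large $n$. This contradicts the choice of $b$.
\end{proof}

Let the problem be smooth at $\phi$, and put $M=\cA+F_\phi$. By \eqref{D1} and \eqref{sm}, $(D_\phi v,v)\ge c|v|_1^2$. The Galerkin method, \eqref{mult} and Gronwall's lemma show that the linear problem
\begin{equation}\label{linz}
w_{tt}+D_\phi w_t+Mw=g
\end{equation}
is well posed in $\cH$, with
\[
\max_{[0,1]}|(w;w_t)|_\cH\le C\big(|(w(0);w_t(0))|_\cH+\|g\|_{L_2(0,1;H_{-1})}\big).
\]
Let $L$ be its time-one map for $g=0$. Put $e=(\phi;0)$ and $\Phi(x)=S(1)(e+x)-e$. If $u$ starts at $e+x$ with $x$ small, then $u-\phi$ solves \eqref{linz}, and $\|g\|_{L_2(0,1;H_{-1})}\le C|x|_\cH^{1+\alpha}$ by \eqref{sm} and \eqref{lip}. So Lemma~\ref{le:ess} applies, and $r_e(L)<1$.

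Suppose that (G) fails at $\phi$. Then there are $w_j$ with $|w_j|_1=1$ and $(Mw_j,w_j)<1/j-j|w_j|^2$. In particular $|w_j|\to0$, so $w_j\rightharpoonup0$ in $H_1$. Let $w$ solve \eqref{linz} with $g=0$ and data $(w_j;0)$. The energy identity gives
\[
2c\int_0^n|w_t|_1^2\,dt\le(Mw_j,w_j)-(Mw(n),w(n))\le1/j+C|w(n)|_1^2 .
\]
Consequently,
\[
1\le|w(n)|_1+\int_0^n|w_t|_1\,dt\le(1+C\sqrt n)\,|w(n)|_1+C\sqrt{n/j}.
\]
Letting $j\to\infty$, we find $\|L^n\|_e\ge(1+C\sqrt n)^{-1}$. Hence $r_e(L)\ge1$, a contradiction. The last assertion of the theorem follows from parts 1 and 2 and Theorem~\ref{th:main}. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:sharp}}

Fix $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-2,2]$.

\smallskip\noindent
{\bf Case $\th\ge1/2$, $\nu=1-\th$.} Let $H$ be infinite dimensional and $\cA$ as in (A). With $u_k=(u,e_k)$ and $\psi(s)=s^2\chi(s)/2$, put
\[
\Pi(u)=-\sum_kk^{-2}\psi\big(k\lambda_k^{1/2}u_k\big).
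\]
Then $\Pi$ is bounded, $F(0)=0$, and the range of $F$ is bounded in $H_{-1}$. So $\cN$ is bounded. The $k$th component of $F$ depends only on $u_k$ and has Lipschitz constant $C\lambda_k$. This gives $\Pi\in C^1(H_1)$ and \eqref{F} with $1+\s=2-\th$. Every finite sum $\sum u_ke_k$ with $|u_k|\le k^{-1}\lambda_k^{-1/2}$ is an equilibrium. Thus $\cN$ contains cubes of every dimension.

\smallskip\noindent
{\bf Case $\th<1/2$, $\nu=\th$.} Here one coordinate serves as a clock and drives all the others into parametric resonance. Time-periodic linear problems were embedded into autonomous ones for a related purpose in \cite{EKZ}.

Let $H=\R\times\ell_2(\mathbb{C})$, regarded as a real space, with elements $u=(x,(\xi_k)_{k\ge1})$. Let $\cA u=(x,(k^2\xi_k))$. Put
\begin{gather*}
b_k=(1+ik)^2+k^{2\th}(1+ik)+k^2,\qquad\mbox{so that}\quad|b_k|\le Ck^{1+2\th}\le Ck^2,\\
p_k(\zeta)=-\tfrac12{\rm Re}\,(\bar b_k\zeta^2)\,\chi(k^5|\zeta|),\qquad\zeta\in\mathbb{C}.
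\end{gather*}
Define $\Pi_k(x,\xi)=x^2p_k(x^{-1-ik}\xi)$ for $x>0$, and $\Pi_k=0$ for $x\le0$. Since $|\zeta|\le Ck^{-5}$ on the support of $p_k$, the chain rule gives
\begin{equation}\label{der}
|\partial_x^j\partial_\xi^l\Pi_k|\le C|b_k|\,k^{j+5l-10}\,x^{2-j-l},\qquad x>0,\quad j+l\le2 .
\end{equation}
In particular, $\Pi_k$ has a Lipschitz gradient on $\R\times\mathbb{C}$. On the curves $\xi=\pm k^{-5}x^{1+ik}$ we have
\[
\nabla_\xi\Pi_k=-b_k\xi,\qquad\partial_x\Pi_k=c_kx,
\]
where $c_k=O(k^{-7})$ does not depend on the sign, because $p_k$ is even. Set
\[
\Pi(u)=\chi(x)\Big[\sum_k\Pi_k(x,\xi_k)-\frac12\Big(3+\sum_kc_k\Big)x^2\Big].
\]
By \eqref{der}, $\Pi$ is bounded and of class $C^1$, and the range of $F$ is bounded in $H$. So $\cN$ is bounded. Let $z=u^1-u^2$ have components $z_0\in\R$ and $z_k\in\mathbb{C}$. By \eqref{der}, the $x$-component of $F(u^1)-F(u^2)$ is $O(|z|)$, and the $k$th component is at most $Ck^{1+2\th}(|z_k|+k^{-4}|z_0|)$ in modulus. Hence $|F(u^1)-F(u^2)|_{-\th}\le C|z|_{1+\th}$.

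For every choice of signs,
\[
x(t)=e^t,\qquad\xi_k(t)=\pm k^{-5}e^{(1+ik)t},\qquad t\le0,
\]
is a bounded solution. Indeed, the $k$th equation reduces to $b_k\xi_k-b_k\xi_k=0$, and the equation for $x$ reduces to $x''+x'+x-3x=0$. Varying the first $n$ signs gives $2^n$ points at $t=0$ with mutual distances at least $2n^{-4}$ in $\cH$. Since $n/\ln n\to\infty$, the fractal dimension is infinite. \hfill$\square$

\section{Applications}\label{s5}

Below $\O$ is a smooth bounded domain and $\|\cdot\|$ is the norm of $H=L_2(\O)$. The letter $a$ denotes a Lipschitz, strongly monotone map of a Euclidean space into itself with $a(0)=0$.

\subsection{Plate models}

Let $\O\subset\R^2$ and $\cA=\Delta^2$ with hinged boundary conditions, so that $H_1=H^2\cap H^1_0\subset L_\infty$.

\smallskip
{\sc Forcing term.} Let $p\in L_2(\O)$. The Berger force
\[
F(u)=-(\kappa\|\nabla u\|^2-\Gamma)\Delta u-p,\qquad\kappa>0,\ \Gamma\in\R,
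\]
is a continuous cubic polynomial from $H_1$ into $H$. The same is true of the von Karman force
\[
F(u)=-[u,v(u)+F_0]-p,\qquad F_0\in H^4(\O),
\]
where $[\cdot,\cdot]$ is the von Karman bracket and $v(u)\in H_0^2$ solves $\Delta^2v=-[u,u]$. This is the sharp regularity of the Airy function \cite[Section 1.4]{CL10}. Both forces are potential. They satisfy the lower bound in (F), and $(G(u),u)>0$ for large $|u|_1$. In the von Karman case these two facts follow from $\|u\|^2\le\eps(\|\Delta u\|^2+\|\Delta v(u)\|^2)+C_\eps$, see \cite[Chapter 1]{CL10}. So (F) holds with $\s=0$ for every $\th$, and \eqref{L1}, (PS) and (G) hold at both endpoints.

\smallskip
{\sc Damping terms.} Let $\mu>0$ be locally Lipschitz on $\R$. The operators
\[
\mu(u)a(u_t),\qquad-{\rm div}\,[\mu(u)a(\nabla u_t)],\qquad\Delta[\mu(u)a(\Delta u_t)]
\]
satisfy (D) with $\th=0$, $1/2$ and $1$ respectively. They also satisfy \eqref{L2}, because
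\[
|D(u^1,v)-D(u^2,v)|_{-\th}\le C_\r\|u^1-u^2\|_{L_\infty}|v|_\th .
\]
Theorem~\ref{th:main} therefore applies to all these plates.

\subsection{Wave equation with strong damping}

Let $\O\subset\R^3$ and $\cA=-\Delta$ with the Dirichlet condition. Consider
\begin{equation}\label{wave}
u_{tt}-\mu_0(|u|_\beta)\,{\rm div}\,a(\nabla u_t)+\mu_1(u)u_t-m(\|\nabla u\|^2)\Delta u+\varphi(u)=f
\end{equation}
with $0\le\beta\le1$ and $f\in H^{-1}(\O)$. We assume that:
\begin{itemize}
\item $\mu_0>0$ is locally Lipschitz, $\mu_1\ge0$, and $|\mu_1(s)-\mu_1(s')|\le C(1+|s|^3+|s'|^3)|s-s'|$;
\item $\varphi\in C^1(\R)$, $|\varphi'(s)|\le C(1+s^4)$, and $\liminf_{|s|\to\infty}\varphi(s)/s>-\lambda_1$;
\item $m\in C^1([0,\infty))$, $m(s)>0$ for $s>0$, and $\liminf_{s\to\infty}m(s)\ge1$.
\end{itemize}
For $m=1$ and $a(\xi)=\xi$, these are the critical exponents that were left out in \cite[Section 5.2]{CK}.

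\begin{corollary}
If $m(0)>0$ or $f\ne\varphi(0)$, then all conclusions of Theorem~\ref{th:main} hold for \eqref{wave} with $\th=1$. If $m(0)=0$, $f=\varphi(0)$, $a$ is linear and $\varphi\in C^2(\R)$, then no compact set is exponentially attracting.
\end{corollary}

\begin{proof}
The embedding $H_0^1\subset L_6$ gives (D) and $|D(u^1,v)-D(u^2,v)|_{-1}\le C_\r|u^1-u^2|_1|v|_1$. It also shows that
\[
F(u)=(m(|u|_1^2)-1)\cA u+\varphi(u)-f
\]
is of class $C^1$ from $H_1$ into $H_{-1}$, with derivative bounded on bounded sets. The conditions at infinity give the lower bound in (F) and $(G(u),u)\ge c|u|_1^2-C$. So Assumption~\ref{A1} and (L) hold, and $\cN$ is bounded.

We check (PS) by Fatou's lemma, which is used in a similar way in \cite{Kh}. We may assume that $u_n\to u$ weakly in $H_1$ and almost everywhere, and that $|u_n|_1^2\to\ell$. If $\ell=0$, there is nothing to prove. Otherwise $m(\ell)>0$ and $m(\ell)\cA u+\varphi(u)=f$. Since $\varphi(s)s+\lambda_1s^2$ is bounded below,
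\[
m(\ell)\ell=(f,u)-\lim_{n\to\infty}\int_\O\varphi(u_n)u_n\,dx\le(f,u)-\int_\O\varphi(u)u\,dx=m(\ell)|u|_1^2 .
\]
Hence $u_n\to u$ strongly in $H_1$. Next,
\[
((\cA+F'(\phi))w,w)=m(|\phi|_1^2)|w|_1^2+2m'(|\phi|_1^2)(\cA\phi,w)^2+\int_\O\varphi'(\phi)w^2dx .
\]
Since $\varphi'(\phi)\in L_{3/2}$, the last two terms are bounded in modulus by $\eps|w|_1^2+C_\eps|w|^2$ for every $\eps>0$. So (G) fails at $\phi$ exactly when $\phi=0$ and $m(0)=0$. Also, $0\in\cN$ exactly when $f=\varphi(0)$. Under the hypotheses of the second assertion, \eqref{sm} holds at $\phi=0$ with $\alpha=1$. Theorems~\ref{th:main} and~\ref{th:iff} now give the two assertions.
\end{proof}

Finally, let $0<\th<1$ and $f\in L_2(\O)$, and consider
\[
u_{tt}+\cA^{\th/2}a(\cA^{\th/2}u_t)-\Delta u+\varphi(u)=f .
\]
Assume the same sign condition on $\varphi$, and $|\varphi'(s)|\le C(1+|s|^{p-1})$ with $p\ge1$. The H\"older and Sobolev inequalities give \eqref{F} whenever $0\le\s<1/2$ and $p\le3+2\th+2\s$. Theorem~\ref{th:main} therefore covers
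\[
p<\min\{3+4\th,\,5\},
\]
whereas the hypothesis on $F$ in \cite{CK} corresponds to $p<3+2\th$. For linear $a$, wider ranges are known by methods specific to the wave equation \cite{KZ,SZ,Sav}.

\end{document}
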